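\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dual}{^{\vee}}
\newcommand{\mor}[1]{\xrightarrow{#1}}
\newcommand{\rest}[1]{|_{#1}}
\newcommand{\K}{\Bbbk}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Qcoh}{\mathbf{Qcoh}}
\newcommand{\cP}{\mathbf{P}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\cT}{\mathbf{T}}
\newcommand{\F}{\mathsf{F}}
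\newcommand{\G}{\mathsf{G}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Fourier--Mukai kernels with supports]{A direct construction of Fourier--Mukai kernels with supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco and Stellari showed that an exact functor between categories of perfect complexes with supports has a Fourier--Mukai kernel, provided it satisfies two vanishing conditions. We give a short proof which takes place entirely in triangulated categories: the kernel is a homotopy colimit of explicit cones. The construction also shows that the kernel is unique, with no smoothness assumption and over any field. As an application, we recover the strong uniqueness of the enhancement.
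\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem about derived categories of schemes is to decide which exact functors come from geometry. If $X_1$ and $X_2$ are schemes over a field $\K$ and $p_i\colon X_1\times X_2\to X_i$ are the projections, a complex $\ke$ on the product defines the exact functor
\[
\Phi_{\ke}:=(p_2)_*(\ke\otimes p_1^*(-)),
\]
all operations being derived. An exact functor isomorphic to $\Phi_\ke$ is said to be of \emph{Fourier--Mukai type}, with \emph{kernel} $\ke$.

Not every exact functor has a kernel \cite{RVN}. Fully faithful functors between the derived categories of smooth projective varieties do, by a theorem of Orlov \cite{Or}. His proof, based on convolutions of a resolution of the diagonal, was adapted to stacks in \cite{Ka}, to singular projective schemes (for functors with adjoints) in \cite{Ba} and to smooth proper varieties in \cite{Ol}. In \cite{CS0} full faithfulness was replaced by the vanishing of negative extensions between the images of sheaves. A second method is due to Lunts and Orlov \cite{LO}, who lift the functor to dg enhancements and then apply To\"en's theorem \cite{To}.

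\medskip

Canonaco and Stellari \cite{CS} combined the two methods to treat complexes with supports. Their setting is the following. The scheme $X_1$ is quasi-projective, with an ample divisor $H_1$, and $Z_1\subseteq X_1$ is a projective subscheme whose infinitesimal neighbourhoods $nZ_1$ have structure sheaves which are perfect on $X_1$. The scheme $X_2$ is separated and of finite type, and $Z_2\subseteq X_2$ is closed. Write $\Perf_{Z_i}(X_i)$ for the category of perfect complexes on $X_i$ which are acyclic outside $Z_i$. An exact functor $\F\colon\Perf_{Z_1}(X_1)\to\Perf_{Z_2}(X_2)$ satisfies condition $(\ast)$ if the following hold.

\smallskip
\begin{itemize}
\item[$(\ast_1)$] \emph{If $A,B\in\Perf_{Z_1}(X_1)$ are sheaves and $m>0$, then $\Hom(\F(A)[m],\F(B))=0$.}
\item[$(\ast_2)$] \emph{If $A\in\Perf_{Z_1}(X_1)$ and $H^p(A)=0$ for $p>0$, then
\[
\Hom(\F(A),\F(\ko_{nZ_1}(jH_1)))=0
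\]
for all large $n$ and all $j$ sufficiently negative, depending on $A$ and $n$.}
\end{itemize}
\smallskip

The purpose of this paper is to give an elementary proof of their main theorem, in a slightly stronger form.

\begin{thm}\label{thm:main}
Let $Z_1$ be a projective subscheme of a quasi-projective scheme $X_1$, with $\ko_{nZ_1}$ perfect on $X_1$ for every $n>0$. Let $Z_2$ be a closed subscheme of a separated scheme $X_2$ of finite type over $\K$. Then every exact functor
\[
\F\colon\Perf_{Z_1}(X_1)\longrightarrow\Perf_{Z_2}(X_2)
\]
satisfying $(\ast)$ is isomorphic, as an exact functor, to $\Phi_\ke$ for some $\ke\in\D^b_{Z_1\times Z_2}(\Qcoh(X_1\times X_2))$. Any kernel of $\F$ in $\D_{Z_1\times Z_2}(\Qcoh(X_1\times X_2))$ is isomorphic to $\ke$.
\end{thm}

This is \cite[Thm.\ 1.1]{CS}, except that uniqueness is proved there only when $\K$ is perfect and both $X_i$ are smooth and quasi-projective. In the absence of supports, uniqueness results for singular schemes were obtained by dg methods in \cite[Rmk.\ 5.7]{CS} and by Genovese \cite{Ge}.

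The same argument gives \cite[Thm.\ 1.2]{CS}. Here $T_0(-)$ denotes the largest subsheaf with zero-dimensional support.

\begin{thm}\label{thm:enh}
If $X_1$ and $Z_1$ are as in Theorem \ref{thm:main} and $T_0(\ko_{Z_1})=0$, then the enhancement of $\Perf_{Z_1}(X_1)$ is strongly unique.
\end{thm}

\medskip

\noindent{\bf Motivation and method.} The proof in \cite{CS} relies on the lifting theory of \cite{LO}, on dg quotients, on To\"en's theorem and on convolutions. For uniqueness it also uses Rouquier's strong generation theorem \cite{Ro}. None of these is needed here, and no result of \cite{CS} is used.

Our starting point is that a morphism $\F(P)\to\Phi_\kk(P)$ is the same as a morphism $P\dual\boxtimes\F(P)\to\kk$. So we form the direct sum of the objects $P\dual\boxtimes\F(P)$, over all perfect sheaves $P$ supported on $Z_1$. One cone imposes naturality, and a sequence of further cones kills the negative extensions. The result is the kernel $\ke$. By construction it maps to every other kernel of $\F$, and this gives uniqueness. The failure of $\F(A)\to\Phi_\ke(A)$ to be invertible for a sheaf $A$ is shown to be effaceable, and then to vanish by dimension shifting. Condition $(\ast_2)$ enters only in passing from sheaves to complexes.

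The tools are classical. Killing morphisms by cones is the device behind Brown representability \cite{Ne} and compactly generated t-structures \cite{AJS}. Effacement and dimension shifting go back to Grothendieck \cite{Gr}. The passage from sheaves to complexes follows the induction of \cite[Prop.\ 2.16]{Or}, as adapted in \cite[Sect.\ 3]{CS}. We shorten it by characterizing each new morphism through its compatibility with \emph{all} maps to shorter complexes. Beilinson's resolution is used to detect boundedness, as in \cite[Sect.\ 3]{Ba}.

\medskip

\noindent{\bf The plan of the paper.} Section \ref{sec:prelim} contains two lemmas on perfect sheaves and recalls the formal properties of kernels. In Section \ref{sec:ext} we extend isomorphisms from sheaves to complexes. The kernel is constructed in Section \ref{sec:exist}. Section \ref{sec:uniq} shows that it is bounded and unique, which completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:enh} is deduced in Section \ref{sec:enh}, on which nothing else depends.

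\medskip

\noindent{\bf Notation.} Schemes are separated and of finite type over $\K$, and categories and functors are $\K$-linear. A subscript on a derived category prescribes the support of the cohomology sheaves. Essentially small categories are tacitly replaced by small ones. For an exact functor $\F$ we identify $\F(A[1])$ with $\F(A)[1]$, and isomorphisms of exact functors are required to commute with shifts.

\section{Preliminaries}\label{sec:prelim}

From now on $X_i$, $Z_i$ and $H_1$ are as in the introduction. We first discuss the source category and then the category of kernels.

\subsection{Perfect sheaves with supports}\label{subsec:sheaves}

Put $\cP:=\Perf_{Z_1}(X_1)$. For $n\ge0$, let $\cP_n\subseteq\cP$ be the full subcategory of complexes with cohomology in degrees $0,\dots,n$. Thus $\cP_0$ is the category of coherent sheaves which are perfect and supported on $Z_1$. If two terms of a short exact sequence of coherent sheaves lie in $\cP_0$, so does the third. Monomorphisms and epimorphisms in $\cP_0$ are always meant in the sense of sheaves.

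A coherent sheaf supported on $Z_1$ is a module on the projective scheme $nZ_1$ for all large $n$. For any such $n$ and all $j\ll0$, it is therefore a quotient of a sheaf
\begin{equation}\label{eqn:ample}
\ko_{nZ_1}(jH_1)^{\oplus r}\in\cP_0.
\end{equation}

\begin{definition}
Let $n\ge1$. A \emph{reduction} of $A\in\cP_n$ is a distinguished triangle
\begin{equation}\label{eqn:red}
P[-n]\mor{e}A\mor{t}A'\longrightarrow P[1-n]
\end{equation}
with $P\in\cP_0$ and $H^n(e)$ surjective.
\end{definition}

By the long exact cohomology sequence, the last two terms of a reduction lie in $\cP_{n-1}$.

\begin{lem}\label{lem:red}
Let $n\ge1$ and let $v\colon A\to B$ be a morphism in $\cP$, with $A\in\cP_n$ and $H^n(B)=0$. Then $A$ has a reduction \eqref{eqn:red} such that $v$ factors through $t$.
\end{lem}

\begin{proof}
Choose a distinguished triangle $L\to A\mor{v}B\to L[1]$. Then $H^n(L)\to H^n(A)$ is surjective. As $L$ is acyclic outside $Z_1$, we can represent it by a complex of quasi-coherent sheaves supported on $Z_1$: take the sections supported on $Z_1$ in an injective resolution. Some coherent subsheaf of the $n$-cocycles of this complex surjects onto $H^n(L)$. Writing this subsheaf as a quotient of a sheaf $P$ as in \eqref{eqn:ample}, we get a morphism $P[-n]\to L$ which is surjective on $H^n$. Its composition $e$ with $L\to A$ defines a reduction, and $ve=0$.
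\end{proof}

Taking $B=0$, we see that reductions always exist. In particular, $\cP_0$ generates $\cP$ as a triangulated category.

\begin{lem}\label{lem:ext}
Let $P,A\in\cP_0$ and $q\ge1$. For every $\xi\colon P\to A[q]$ there is a monomorphism $i\colon A\to A'$ in $\cP_0$ with $i[q]\circ\xi=0$.
\end{lem}

\begin{proof}
The source of $\xi[1-q]\colon P[1-q]\to A[1]$ lies in $\cP_{q-1}$. Applying Lemma \ref{lem:red} $q-1$ times, we factor $\xi[1-q]$ through a morphism $w\colon A''\to A[1]$ with $A''\in\cP_0$. If $0\to A\mor{i}A'\to A''\to0$ is the extension with class $w$, then $i[1]\circ w=0$.
\end{proof}

\subsection{Formal properties of kernels}\label{subsec:kernels}

Put
\[
\cT:=\D_{Z_2}(\Qcoh(X_2)),\qquad\cC:=\Perf_{Z_2}(X_2),\qquad\cK:=\D_{Z_1\times Z_2}(\Qcoh(X_1\times X_2)).
\]
For $\kk\in\cK$, we regard $\Phi_\kk$ as a functor on $\cP$. It takes values in $\cT$, so it agrees with the supported functor $\Phi^{\mathrm s}_\kk$ of \cite{CS}. For $P\in\cP$ and $B\in\cC$, let $P\dual\boxtimes B:=p_1^*P\dual\otimes p_2^*B\in\cK$, where $P\dual$ is the derived dual. We will use three standard facts.

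\begin{itemize}
\item[(K1)] The triangulated categories $\cT$ and $\cK$ have direct sums, and $\cC$ is a triangulated subcategory of compact objects of $\cT$. The functor $(\kk,A)\mapsto\Phi_\kk(A)$ is exact in each variable and commutes with direct sums in $\kk$.
\item[(K2)] There are isomorphisms $\Hom(P\dual\boxtimes B,\kk)\iso\Hom(B,\Phi_\kk(P))$, natural in $P$, $B$ and $\kk$.
\item[(K3)] There are isomorphisms
\[
\Phi_{P\dual\boxtimes B}(A)\iso\bigoplus_{q\in\ZZ}\Hom(P,A[q])\otimes_\K B[-q],
\]
natural in $P,A\in\cP$ and $B\in\cC$. The morphism $B\to\Phi_{P\dual\boxtimes B}(P)$ corresponding to the identity under (K2) is $\id_P\otimes(-)$.
\end{itemize}

For (K1), recall that perfect complexes are compact \cite[Thm.\ 3.1.1]{BB} and that direct images commute with direct sums \cite[Lemma 1.4]{Ne}. Property (K2) is adjunction. The projection formula and flat base change identify the left hand side of (K3) with $\mathbf{R}\!\Hom(P,A)\otimes_\K B$, and every object of $\D(\K)$ is naturally isomorphic to its cohomology.

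By (K1) and (K2), the objects $P\dual\boxtimes B$ are compact in $\cK$. Recall also that the homotopy colimit $\ke$ of a sequence $\ke_0\to\ke_1\to\cdots$ is a cone of $\id-\mathrm{shift}\colon\bigoplus_n\ke_n\to\bigoplus_n\ke_n$. Every compatible family of morphisms $\ke_n\to\kk$ factors through $\ke$. If $\km$ is compact, then $\Hom(\km,\ke)=\varinjlim\Hom(\km,\ke_n)$ \cite[Lemma 2.8]{Ne}.

\section{Extending isomorphisms of functors}\label{sec:ext}

In this section $\F,\G\colon\cP\to\cT$ are exact functors and $\eta\colon\F\rest{\cP_0}\to\G\rest{\cP_0}$ is a natural transformation. We show that, under condition $(\ast)$, an invertible $\eta$ extends to the whole of $\cP$.

\subsection{Connecting morphisms}

We begin with a well-known observation, which also appears at the end of the proof of \cite[Prop.\ 3.5]{CS}.

\begin{lem}\label{lem:delta}
Assume that $\Hom(\F(A)[1],\G(B))=0$ for all $A,B\in\cP_0$. Then $\G(w)\circ\eta_{A''}=\eta_A[1]\circ\F(w)$ for every $w\colon A''\to A[1]$ with $A,A''\in\cP_0$.
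\end{lem}

\begin{proof}
Complete $w$ to a distinguished triangle $A\to A'\mor{\pi}A''\mor{w}A[1]$, so that $A'\in\cP_0$. By (TR3), the pair $(\eta_A,\eta_{A'})$ extends to a morphism $(\eta_A,\eta_{A'},g)$ between the images of this triangle under $\F$ and $\G$. Since $(g-\eta_{A''})\circ\F(\pi)=0$, the difference $g-\eta_{A''}$ factors through $\F(A)[1]$ and so vanishes.
\end{proof}

\subsection{The criterion}

We need only the following property of $\F$. It follows from $(\ast_2)$ by taking $Q$ as in \eqref{eqn:ample}.

\smallskip
\begin{itemize}
\item[$(\dagger)$] \emph{Given $P\in\cP_0$ and $A\in\cP$ with $H^p(A)=0$ for $p>0$, there is an epimorphism $Q\to P$ in $\cP_0$ for which the induced map $\Hom(\F(A),\F(Q))\to\Hom(\F(A),\F(P))$ is zero.}
\end{itemize}

\begin{prop}\label{prop:extend}
If $\F$ satisfies $(\ast_1)$ and $(\dagger)$, then every isomorphism $\eta\colon\F\rest{\cP_0}\to\G\rest{\cP_0}$ extends to an isomorphism of exact functors $\F\to\G$.
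\end{prop}

\begin{proof}
Let $n\ge1$ and suppose that $\eta$ has been extended to a natural isomorphism on $\cP_{n-1}$. We show that it extends uniquely to a natural transformation on $\cP_n$, and that this extension is invertible.

Let $v\colon A\to B$, with $A\in\cP_n$ and $B\in\cP_{n-1}$. Call $g\colon\F(A)\to\G(A)$ \emph{compatible} with $v$ if $\G(v)\circ g=\eta_B\circ\F(v)$. In that case $g$ is also compatible with $wv$, for every morphism $w\colon B\to B'$ in $\cP_{n-1}$. We make two observations.

\smallskip

(a) \emph{For every such $v$, some isomorphism $g$ is compatible with $v$.} Indeed, take a reduction \eqref{eqn:red} such that $v$ factors through $t$. Its last arrow lies in $\cP_{n-1}$, where $\eta$ is a natural isomorphism. So (TR3) gives an isomorphism $g$ which is compatible with $t$, hence with $v$.

\smallskip

(b) \emph{For $A,B\in\cP_n$ there is $t\colon B\to B'$, with $B'\in\cP_{n-1}$, such that composition with $\G(t)$ is injective on $\Hom(\F(A),\G(B))$.} Indeed, let $P[-n]\to B$ be the first arrow of a reduction, and choose $Q\to P$ as in $(\dagger)$ for the object $A[n]$. The composition $Q[-n]\to B$ gives another reduction, with second arrow $t\colon B\to B'$. As $\F\iso\G$ on $\cP_0$, the map
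\[
\Hom(\F(A),\G(Q)[-n])\longrightarrow\Hom(\F(A),\G(B))
\]
is zero, and (b) follows from the long exact sequence.

\smallskip

Given $A\in\cP_n$, choose $t\colon A\to A'$ as in (b) with $B=A$. By (a) and (b), exactly one morphism $\eta_A\colon\F(A)\to\G(A)$ is compatible with $t$, and it is invertible. This morphism is compatible with \emph{every} $v\colon A\to B$ with $B\in\cP_{n-1}$. To see this, apply (a) to $(t,v)\colon A\to A'\oplus B$. The resulting $g$ is compatible with both $t$ and $v$, and the former forces $g=\eta_A$. In particular, taking $v=\id$, we recover the given $\eta_A$ when $A\in\cP_{n-1}$.

If $u\colon A\to B$ is a morphism in $\cP_n$ and $t\colon B\to B'$ is as in (b), then
\[
\G(t)\circ\G(u)\circ\eta_A=\eta_{B'}\circ\F(tu)=\G(t)\circ\eta_B\circ\F(u).
\]
Cancelling $\G(t)$, we see that $\eta$ is natural on $\cP_n$. This completes the inductive step.

Thus $\eta$ extends uniquely to a natural transformation on $\bigcup_n\cP_n$. For $A\in\cP_0$, Lemma \ref{lem:delta} applies by $(\ast_1)$ and says that $\eta_A[-1]$ is compatible with every morphism from $A[-1]$ to an object of $\cP_0$. Hence $\eta_A[-1]=\eta_{A[-1]}$. So $A\mapsto\eta_{A[-1]}[1]$ is also an extension to $\bigcup_n\cP_n$ of the original $\eta$, and by uniqueness the two extensions coincide. Therefore, for any $A\in\cP$, the morphism $\eta_A:=\eta_{A[-m]}[m]$ is independent of $m\gg0$. This defines a natural isomorphism on $\cP$ which commutes with shifts.
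\end{proof}

\section{Existence of the kernel}\label{sec:exist}

This section is devoted to the following result. Its proof uses nothing about $\cT$, $\cC$ and $\cK$ beyond (K1)--(K3).

\begin{prop}\label{prop:kernel}
Let $\F\colon\cP\to\cC$ be an exact functor satisfying $(\ast_1)$. There are $\ke\in\cK$ and a natural transformation $\eta\colon\F\rest{\cP_0}\to\Phi_\ke\rest{\cP_0}$ with the following properties.
\begin{itemize}
\item[(i)] For every $\kk\in\cK$ and every isomorphism $\theta\colon\F\rest{\cP_0}\to\Phi_\kk\rest{\cP_0}$, there is a morphism $\varphi\colon\ke\to\kk$ such that $\theta=\Phi_\varphi\circ\eta$.
\item[(ii)] $\eta$ is an isomorphism.
\end{itemize}
\end{prop}

\subsection{The construction}\label{subsec:construction}

Letting $P$ run through the objects of $\cP_0$ and $u$ through its morphisms, consider
\[
d\colon\kr_0:=\bigoplus_{u\colon P\to Q}Q\dual\boxtimes\F(P)\longrightarrow\ke_0:=\bigoplus_{P}P\dual\boxtimes\F(P),
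\]
where $d$ is $u\dual\boxtimes\id-\id\boxtimes\F(u)$ on the summand indexed by $u$. By (K2), a morphism $\ke_0\to\kk$ is a family of morphisms $\theta_P\colon\F(P)\to\Phi_\kk(P)$. Its composition with $d$ has components $\Phi_\kk(u)\circ\theta_P-\theta_Q\circ\F(u)$, so it vanishes precisely when $\theta$ is natural. Let $\ke_1$ be a cone of $d$.

Call \emph{cell} an object $P\dual\boxtimes\F(Q)[m]$ with $P,Q\in\cP_0$ and $m\ge1$. For $n\ge1$, define $\ke_{n+1}$ inductively by a distinguished triangle
\begin{equation}\label{eqn:cells}
\kr_n\longrightarrow\ke_n\longrightarrow\ke_{n+1}\longrightarrow\kr_n[1],
\end{equation}
where $\kr_n$ is the direct sum of the sources of all morphisms from cells to $\ke_n$, and the first arrow is the tautological one. Let $\ke$ be the homotopy colimit of the $\ke_n$, and put $\G:=\Phi_\ke$. The morphisms $\ke_0\to\ke_n$ (for $n\ge1$) and $\ke_0\to\ke$ give natural transformations
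\[
\eta^n\colon\F\rest{\cP_0}\to\Phi_{\ke_n}\rest{\cP_0}\qquad\text{and}\qquad\eta\colon\F\rest{\cP_0}\to\G\rest{\cP_0}.
\]
Cells are compact. So a morphism from a cell to $\ke$ factors through some $\ke_n$ with $n\ge1$, and then it vanishes in $\ke_{n+1}$. By (K2), this means that
\begin{equation}\label{eqn:neg}
\Hom(\F(Q)[m],\G(P))=0\qquad\text{for $P,Q\in\cP_0$ and $m\ge1$}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:kernel}(i)]
Since $\theta$ is natural, the corresponding morphism $\ke_0\to\kk$ extends to $\ke_1$. For a cell we have
\[
\Hom(P\dual\boxtimes\F(Q)[m],\kk)\iso\Hom(\F(Q)[m],\F(P))=0
\]
by $(\ast_1)$. So the morphism extends successively to every $\ke_n$, and hence to $\ke$.
\end{proof}

\subsection{Effaceable functors}\label{subsec:efface}

For $n\in\ZZ$, let $\cS_n\subseteq\cC$ be the smallest strictly full subcategory which is closed under extensions and contains $\F(P)[-m]$ for all $P\in\cP_0$ and $m\le n$. Thus $\cS_n[1]=\cS_{n-1}\subseteq\cS_n$. A morphism $s\colon C'\to C$ in $\cC$ will be called a \emph{cover} if its cone lies in $\cS_{-1}$. By the octahedral axiom, a composition of covers is a cover.

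We consider functors $T(C,A)$ with values in vector spaces, contravariant in $C\in\cC$ and covariant in $A\in\cP_0$. The relevant ones are
\[
h_\F(C,A):=\Hom(C,\F(A))\qquad\text{and}\qquad h_\kk(C,A):=\Hom(C,\Phi_\kk(A))\quad\text{for }\kk\in\cK.
\]
By (K1), $\kk\mapsto h_\kk$ preserves direct sums and sends distinguished triangles to long exact sequences.

\begin{definition}
The functor $T$ is \emph{effaceable} if, for all $C$, $A$ and $x\in T(C,A)$, there are a cover $C'\to C$ and a monomorphism $A\to A'$ in $\cP_0$ such that $x$ maps to zero in $T(C',A')$.
\end{definition}

Subfunctors and quotients of effaceable functors are effaceable. So are extensions, because covers and monomorphisms can be composed. It follows that direct sums and direct limits of effaceable functors are effaceable as well.

\begin{lem}\label{lem:efface}
The morphism $\eta_*\colon h_\F\to h_\ke$ has effaceable kernel and cokernel.
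\end{lem}

\begin{proof}
For $P\in\cP_0$ and $B\in\cC$, property (K3) and the compactness of $C$ give
\begin{equation}\label{eqn:kunneth}
h_{P\dual\boxtimes B}(C,A)=\bigoplus_{q\ge0}\Hom(P,A[q])\otimes_\K\Hom(C,B[-q]).
\end{equation}
The summands with $q>0$ are effaceable: apply Lemma \ref{lem:ext} to the finitely many terms of a tensor, one after another. If $B\in\cS_{-1}$, the summand with $q=0$ is effaceable too. Indeed, any $x\colon C\to B$ fits into a distinguished triangle $C'\to C\mor{x}B\to C'[1]$, whose first arrow is a cover killing $x$. Hence $h_\kr$ is effaceable whenever $\kr$ is a direct sum of cells.

Now consider the exact sequence
\[
0\longrightarrow\cok(d_*\colon h_{\kr_0}\to h_{\ke_0})\longrightarrow h_{\ke_1}\longrightarrow h_{\kr_0[1]}.
\]
Its last term is effaceable, as $\kr_0[1]$ is a direct sum of cells. By the naturality of \eqref{eqn:kunneth}, the cokernel decomposes as $\bigoplus_{q\ge0}T^q$, with $T^q$ effaceable for $q>0$. Moreover $T^0(C,A)$ is the quotient of
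\[
\bigoplus_P\Hom(P,A)\otimes_\K\Hom(C,\F(P))
\]
by the relations $vu\otimes x=v\otimes\F(u)x$, for $u\colon P\to Q$, $v\colon Q\to A$ and $x\colon C\to\F(P)$. The morphism $\eta^1_*\colon h_\F\to h_{\ke_1}$ sends $x$ to the class of $\id_A\otimes x$. It is therefore an isomorphism onto $T^0$, with inverse $v\otimes x\mapsto\F(v)x$. So $\eta^1_*$ is injective with effaceable cokernel.

For $n\ge1$, both $\kr_n$ and $\kr_n[1]$ are direct sums of cells. By \eqref{eqn:cells}, the morphism $h_{\ke_n}\to h_{\ke_{n+1}}$ has effaceable kernel and cokernel. By composition, the same holds for every $\eta^n_*$, and hence for the direct limit $\eta_*$.
\end{proof}

\subsection{The isomorphism on sheaves}\label{subsec:iso}

By $(\ast_1)$ and \eqref{eqn:neg},
\begin{equation}\label{eqn:van}
\Hom(N,\F(A))=\Hom(N,\G(A))=0\qquad\text{for $N\in\cS_{-1}$ and $A\in\cP_0$}.
\end{equation}
Consequently \emph{covers can be cancelled}: if $x$ is a morphism from $C$ to $\F(A)$ or to $\G(A)$, and $xs=0$ for a cover $s$, then $x=0$.

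\begin{proof}[Proof of Proposition \ref{prop:kernel}(ii)]
We show by induction on $n\ge-1$ that
\[
\eta_*\colon\Hom(C,\F(A))\longrightarrow\Hom(C,\G(A))
\]
is bijective for all $C\in\cS_n$ and $A\in\cP_0$. For $n=-1$ both sides vanish by \eqref{eqn:van}. Let $n\ge0$ and $C\in\cS_n$.

For any short exact sequence $0\to A\mor{i}A'\mor{\pi}A''\to0$ in $\cP_0$, the map $\eta_*$ restricts to a bijection
\begin{equation}\label{eqn:shift}
\{x\colon C\to\F(A)\mid\F(i)x=0\}\mor{\ \sim\ }\{y\colon C\to\G(A)\mid\G(i)y=0\}.
\end{equation}
Indeed, the connecting morphism identifies the left hand side with the cokernel of
\[
\Hom(C[1],\F(A'))\longrightarrow\Hom(C[1],\F(A'')),
\]
and similarly for $\G$. These identifications commute with $\eta_*$ by Lemma \ref{lem:delta} and \eqref{eqn:neg}, and the inductive hypothesis applies to $C[1]\in\cS_{n-1}$.

\smallskip

\noindent\emph{Injectivity.} Suppose that $\eta_Ax=0$. By Lemma \ref{lem:efface}, $\F(i)xs=0$ for some monomorphism $i$ and some cover $s$. Cancelling $s$ gives $\F(i)x=0$, and so $x=0$ by \eqref{eqn:shift}. Thus $\eta_*$ is injective for all objects of $\cS_n$ and of $\cP_0$.

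\smallskip

\noindent\emph{Surjectivity.} Let $y\colon C\to\G(A)$. By Lemma \ref{lem:efface}, there are a monomorphism $i\colon A\to A'$, a distinguished triangle
\[
N[-1]\mor{r}C'\mor{s}C\longrightarrow N\qquad\text{with }N\in\cS_{-1},
\]
and a morphism $x'\colon C'\to\F(A')$, such that $\G(i)ys=\eta_{A'}x'$. We have $\eta_{A'}x'r=0$ and $N[-1]\in\cS_0\subseteq\cS_n$, so $x'r=0$ by injectivity. Hence $x'=x''s$ for some $x''\colon C\to\F(A')$. Cancelling $s$, we get $\G(i)y=\eta_{A'}x''$.

Let $\pi\colon A'\to A''$ be the cokernel of $i$. Then $\eta_{A''}\F(\pi)x''=\G(\pi i)y=0$, so $\F(\pi)x''=0$, again by injectivity. Hence $x''=\F(i)x$ for some $x\colon C\to\F(A)$. Now $y-\eta_Ax$ is killed by $\G(i)$, so it lies in the image of $\eta_*$ by \eqref{eqn:shift}. The same is then true of $y$, and the induction is complete.

\smallskip

Finally, fix $A\in\cP_0$ and let $M$ be a cone of $\eta_A$. The objects $L\in\cT$ such that $\Hom(L[m],M)=0$ for all $m\in\ZZ$ form a triangulated subcategory closed under direct sums. We have just shown that it contains $\F(P)$ for every $P\in\cP_0$. By (K3), (K1) and the construction of $\ke$, it also contains $\Phi_\ke(A)$. So it contains $M$, whence $M=0$.
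\end{proof}

\section{Boundedness and uniqueness of the kernel}\label{sec:uniq}

The remaining assertions of Theorem \ref{thm:main} both follow from one lemma, which reads off properties of a kernel from the values of its functor.

\subsection{A test for boundedness and vanishing}

The lemma uses only that $X_1$ is quasi-projective and $Z_1$ is projective.

\begin{lem}\label{lem:detect}
Let $\kk\in\cK$. If $\Phi_\kk(A)$ is bounded (respectively, zero) for every $A\in\cP$, then $\kk$ is bounded (respectively, zero).
\end{lem}

\begin{proof}
Choose an immersion $\iota\colon X_1\to\PP^N$. Being projective, $Z_1$ is closed in $\PP^N$. So the cohomology sheaves of $\bar\kk:=(\iota\times\id)_*\kk$ are those of $\kk$, extended by zero. By the projection formula, $\Phi_{\bar\kk}(A)\iso\Phi_\kk(\iota^*A)$ for $A\in\Perf_{Z_1}(\PP^N)$. We may therefore assume that $X_1=\PP^N$.

Let $f_1,\dots,f_r$ be homogeneous equations for $Z_1$, and let $L_a$ be the cone of $f_a\colon\ko(-\deg f_a)\to\ko$. Put $L:=L_1\otimes\dots\otimes L_r\in\cP$ and $\km:=\kk\otimes p_1^*L$. The diagonal of $\PP^N$ has a finite resolution by the sheaves $\ko(-j)\boxtimes\Omega^j(j)$, for $0\le j\le N$ \cite{Be}. Hence $\km$ is obtained by finitely many cones from the objects
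\[
\ko(-j)\boxtimes\Phi_\km(\Omega^j(j))\iso\ko(-j)\boxtimes\Phi_\kk(L\otimes\Omega^j(j)),
\]
and so it is bounded (respectively, zero).

It remains to remove the factors $L_a$ one at a time. Suppose that $\kk'\in\cK$ and $H^{q-1}(\kk'\otimes p_1^*L_a)=0$. Then multiplication by $f_a$ is injective on $H^q(\kk')$. But this sheaf is supported on $Z_1\times X_2$, so each of its sections is locally killed by a power of $f_a$. Thus $H^q(\kk')=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Let $\ke$ and $\eta$ be as in Proposition \ref{prop:kernel}. By Proposition \ref{prop:extend}, $\eta$ extends to an isomorphism of exact functors $\F\iso\Phi_\ke$. In particular $\Phi_\ke(A)$ is bounded for every $A\in\cP$, and $\ke$ is bounded by Lemma \ref{lem:detect}.

Suppose that $\kk\in\cK$ and that $\theta\colon\F\to\Phi_\kk$ is an isomorphism. Proposition \ref{prop:kernel} gives $\varphi\colon\ke\to\kk$ such that $\Phi_\varphi=\theta\circ\eta^{-1}$ on $\cP_0$. If $\km$ is a cone of $\varphi$, then $\Phi_\km$ vanishes on $\cP_0$, and hence on the triangulated category $\cP$ which $\cP_0$ generates. By Lemma \ref{lem:detect}, $\km=0$. So $\varphi$ is an isomorphism. \qed

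\begin{remark}\label{rmk:weak}
The proof shows that Theorem \ref{thm:main} holds with $(\dagger)$ in place of $(\ast_2)$. It also shows that a functor satisfying only $(\ast_1)$ has at most one kernel, up to isomorphism.
\end{remark}

\section{An application to enhancements}\label{sec:enh}

In this section we write $X$, $Z$, $H$ for $X_1$, $Z_1$, $H_1$, and we assume that $T_0(\ko_Z)=0$. We check that full functors satisfy the hypotheses of Proposition \ref{prop:extend}, and then deduce Theorem \ref{thm:enh}.

\subsection{Full functors}

Some care is needed, because $T_0(\ko_Z)=0$ does not imply $T_0(\ko_{nZ})=0$, contrary to an assertion in \cite[Sect.\ 2.2]{CS}. For instance, three concurrent non-coplanar lines in $\PP^3$ have local ideal $I=(xy,yz,zx)$, and $xyz$ is a non-zero element of $\K[x,y,z]/I^2$ killed by $(x,y,z)$. Condition $(\dagger)$ allows for such embedded points.

\begin{lem}\label{lem:full}
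Every full exact functor with source $\cP$ satisfies $(\ast_1)$ and $(\dagger)$.
\end{lem}

\begin{proof}
By fullness it is enough to treat the identity functor, for which $(\ast_1)$ is clear. We claim that, for fixed $m$, the map $T_0(\ko_{nZ})\to T_0(\ko_{mZ})$ is zero when $n\gg0$.

The target has finite support, so we may work at one closed point of $Z$. Let $(R,\mathfrak m)$ be the completed local ring of $X$ at this point, and let $I$ be the ideal of $Z$. The modules $H^0_{\mathfrak m}(R/I^n)$ have finite length, so by the Mittag-Leffler property it suffices to show that their inverse limit is zero. This limit is contained in $\varprojlim R/I^n=R$. Suppose that it contains an element $x\ne0$. For every prime $\mathfrak p\ne\mathfrak m$ containing $I$, the image of $x$ in $R_{\mathfrak p}$ lies in $\bigcap_nI^nR_{\mathfrak p}=0$. Hence $Rx\otimes_RR/I$ has finite length.

The intersection theorem \cite[Sect.\ 9.4]{BH} states that $\dim N\le\pd M$ for non-zero finite $R$-modules $M$, $N$ whose tensor product has finite length. Moreover, a non-zero ideal of $R$ has dimension at least $\depth R$ as a module \cite[Prop.\ 1.2.13]{BH}. As $R/I$ is perfect, these facts and the Auslander--Buchsbaum formula give
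\[
\depth R\le\dim Rx\le\pd R/I=\depth R-\depth R/I.
\]
This contradicts $T_0(\ko_Z)=0$ and proves the claim.

Now let $A$ and $P$ be as in $(\dagger)$. Choose $m$ such that $P$ is an $\ko_{mZ}$-module, and $n$ as in the claim. The coherent sheaf $\mathcal{H}om(H^0(A),\ko_{nZ}/T_0(\ko_{nZ}))$ on the projective scheme $nZ$ has no closed associated point. Its twists by $jH$ therefore have no non-zero sections for $j\ll0$ (the Enriques--Severi--Zariski lemma, \cite[Tag 0FD7]{St}). For such $j$, every morphism $H^0(A)\to\ko_{nZ}(jH)$ lands in $T_0(\ko_{nZ})(jH)$, and so vanishes in $\ko_{mZ}(jH)$. For $j\ll0$ there is also an epimorphism $Q:=\ko_{nZ}(jH)^{\oplus r}\to P$, and it factors through $\ko_{mZ}(jH)^{\oplus r}$. Since $\Hom(A,Q)=\Hom(H^0(A),Q)$, this epimorphism satisfies $(\dagger)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:enh}}

We use the terminology of \cite{Ke}. Let $\mathcal A$ and $\mathcal B$ be pretriangulated dg categories, with exact equivalences $\alpha\colon H^0(\mathcal A)\to\cP$ and $\beta\colon H^0(\mathcal B)\to\cP$. Strong uniqueness means that there is always a quasi-functor $\gamma\colon\mathcal A\to\mathcal B$ with $\beta\circ H^0(\gamma)\iso\alpha$. We identify $H^0(\mathcal A)$ with $\cP$ by means of $\alpha$.

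Let $\cT$ now be the derived category of right dg $\mathcal B$-modules, and let $\cC$ be the essential image of the Yoneda embedding $H^0(\mathcal B)\to\cT$. Let $\cK$ be the derived category of $\mathcal A$-$\mathcal B$-bimodules, viewed as dg functors from $\mathcal A$ to dg $\mathcal B$-modules. Define
\[
\Phi_\kk(A):=\kk(A),\qquad(P\dual\boxtimes B)(A):=\mathcal A(P,A)\otimes_\K B.
\]
Then (K1) is standard, (K2) is the Yoneda lemma and (K3) holds by definition.

Let $\F\colon\cP\to\cC$ be $\beta^{-1}$ followed by the Yoneda embedding. By Lemma \ref{lem:full}, Propositions \ref{prop:kernel} and \ref{prop:extend} apply to $\F$. They give a bimodule $\ke$ and an isomorphism of exact functors $\Phi_\ke\iso\F$. In particular every $\ke(A)$ is quasi-isomorphic to a representable module. So $\ke$ is a quasi-functor, and $\beta\circ H^0(\ke)\iso\alpha$. \qed

\end{document}
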